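\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\aut}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Simple Lie algebras with one-dimensional root spaces]{Simple Lie Algebras of Characteristic 2 with One-Dimensional Root Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a simple Lie algebra of finite dimension $n$ over an algebraically closed field of characteristic $2$. Premet and Strade have conjectured that its automorphism group is infinite. We prove this when $L$ has a derivation with $n$ distinct eigenvalues, and so in particular for all thin simple Lie algebras. In fact the automorphism group has dimension at least $n-2(\log_2n)^2$. For large $n$ we deduce an analogue of Premet's theorem: $L$ contains a nonzero extremal element, and it contains a nonzero sandwich unless it is the Lie algebra of alternating matrices.
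\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field $\F$ of characteristic $p>0$. For $p\ne2$, an element $x\in L$ is \emph{extremal} if $[x,[x,L]]\subseteq\F x$, and a \emph{sandwich} if $[x,[x,L]]=0$. For $p>3$, Premet \cite{Pr1,Pr2} proved that $L$ has a nonzero extremal element, and that $L$ is classical unless it has a nonzero sandwich. Cohen, Ivanyos and Roozemond \cite{CIR} gave an elementary proof of the step from one non-sandwich extremal element to a generating set of extremal elements. Extremal elements can be exponentiated, so Premet's theorem shows that $\Aut(L)$ is infinite. Premet and Strade \cite[Section 6]{PS} conjecture that $\Aut(L)$ is infinite for every $p$.

From now on $p=2$. Here the definitions need more care, cf.\ \cite{CI}. We call $x$ \emph{extremal} if $\ad_x^2=0$ and there is a linear form $g$ on $L$ such that
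\begin{equation}\label{eq:extr}
[[x,y],[x,z]]=g([y,z])x+g(z)[x,y]+g(y)[x,z]\qquad(y,z\in L).
\end{equation}
It is a \emph{sandwich} if this holds with $g=0$. The methods of \cite{Pr1,Pr2,CIR} do not apply, and there is no classification to fall back on.

A particularly rich source of simple Lie algebras in characteristic $2$ is the class of \emph{thin} ones. They have dimension $2^k-1$ and are graded by $\F_2^k$, with a one-dimensional component in each nonzero degree. Grishkov, Guzzo, Rasskazova and Zusmanovich \cite{GGRZ} singled out this property as important for the classification. They also determined the automorphism group of a $15$-dimensional example, which has dimension $8$. The computer search of Cushing, Stagg and Stewart \cite{CSS} produced two further infinite families over $\F_2$, and seven more examples of dimension $31$. Kaplansky's algebras \cite{Kap}, whose structure constants are the values of a symplectic form over $\F_2$, also have one-dimensional root spaces, and they are well understood; see \cite{Cuy}. As far as we know, automorphisms and sandwiches have so far been obtained only for explicitly given algebras of this kind.

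Call $L$ \emph{multiplicity-free} if it has a derivation with $\dim L$ distinct eigenvalues. This holds whenever $L$ has a grading by an elementary abelian $2$-group with components of dimension at most $1$, as one sees by embedding the group in $\F$. So it holds for all thin algebras and all of Kaplansky's algebras.

\begin{theorem}\label{th:main}
Let $L$ be a multiplicity-free simple Lie algebra of dimension $n$ over an algebraically closed field of characteristic $2$. Put $k=\lceil\log_2n\rceil$ and $\delta=2(k-1)(k-2)$. Then
\[
\dim\Aut(L)\ge\max\{3,\ n-\delta\}.
\]
In particular, $\Aut(L)$ is infinite. Moreover, $L$ has a basis whose structure constants generate a field of transcendence degree at most $\delta$ over $\F_2$.
\end{theorem}

For $p>3$, automorphisms are obtained from extremal elements. We argue in the opposite direction, and obtain extremal elements from the size of $\Aut(L)$.

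\begin{theorem}\label{th:sand}
Let $L$ be as in Theorem \ref{th:main}, with $n\ge2^{50}$. Then either $L$ contains a nonzero sandwich, or $L$ is isomorphic to the Lie algebra of all alternating $m\times m$ matrices for some $m$. In both cases $L$ contains a nonzero extremal element.
\end{theorem}

The bound $2^{50}$ comes from a crude estimate, and smaller dimensions are left open in Theorem \ref{th:sand}. We do not settle the conjecture of Premet and Strade for algebras that are not multiplicity-free.

The proof of Theorem \ref{th:main} is a dimension count. In Section \ref{sec:switch} we show that the bases of root vectors of $L$ form a variety of dimension at least $2n$. The tool is toral switching, due to Winter, Wilson and Premet; see \cite[Section 2.1]{PS}. Switching also yields a group of transvections acting on the roots, a variant of the toral stabilizer of \cite{BFS}. In Section \ref{sec:roots} we use this group, in the spirit of \cite{McL}, to find out which structure constants vanish for a general basis. In Section \ref{sec:count} we prove that the multiplication tables depend on at most $n+\delta$ parameters. Two bases with the same table differ by an automorphism, so Theorem \ref{th:main} follows. Section \ref{sec:sand} contains the proof of Theorem \ref{th:sand}.

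\begin{notation}
In the rest of the paper $L$ is as in Theorem \ref{th:main}, and $\Aut(L)$ is regarded as a reduced algebraic group. Fix an eigenbasis $e^0$ of a derivation with distinct eigenvalues. Let $T$ be the space of all derivations that are diagonal in this basis, and put $r=\dim T$. Squaring is a semilinear bijection of $T$, so $T=\F\otimes_{\F_2}T_0$, where $T_0=\{t\in T\mid t^2=t\}$.

Let $\Gamma$ be the $\F_2$-dual of $T_0$. We extend its elements to linear forms on $T$, so that $\gamma(t^2)=\gamma(t)^2$. Annihilators in $T_0$ of elements or subspaces of $\Gamma$ are denoted by $\perp$. The vectors of $e^0$ have distinct weights in $\Gamma$. These weights, the \emph{roots}, form a spanning subset $\Phi$ of $\Gamma$ of size $n$. Since $L=[L,L]$ and the weight spaces are one-dimensional, $0\notin\Phi$.
\end{notation}

\section{Toral switching}\label{sec:switch}

A \emph{frame} is a basis $e=(e_\alpha)_{\alpha\in\Phi}$ of $L$ in which the multiplication has the form
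\[
[e_\alpha,e_\beta]=f(\alpha,\beta)e_{\alpha+\beta}.
\]
Here $e_\gamma=0$ for $\gamma\notin\Phi$, and $f(\alpha,\beta)=0$ unless $\alpha$, $\beta$ and $\alpha+\beta$ are roots. The \emph{table} $f$ is symmetric, and the Jacobi identity reads
\begin{equation}\label{eq:jac}
f(\alpha,\beta)f(\alpha+\beta,\gamma)=f(\alpha,\gamma)f(\beta,\gamma+\alpha)+f(\beta,\gamma)f(\alpha,\gamma+\beta).
\end{equation}
For $t\in T$, we write $t^e$ for the derivation $e_\beta\mapsto\beta(t)e_\beta$. The derivation $\ad_{e_\alpha}^2$ is also diagonal in $e$. Its eigenvalue on $e_\beta$ is
\[
a(\alpha,\beta)=f(\alpha,\beta)f(\alpha,\alpha+\beta).
\]
For roots $\alpha$, $\beta$, $\alpha+\beta$, this definition gives
\begin{equation}\label{eq:tri}
f(\alpha,\beta)^2\,a(\alpha+\beta,\alpha)=a(\alpha,\beta)\,a(\beta,\alpha).
\end{equation}

The frames form a variety. Let $\X$ be an irreducible component of it containing $e^0$, with its reduced structure. We regard $f(\alpha,\beta)$ and $a(\alpha,\beta)$ as regular functions on $\X$. Let $K$ be the subfield of $\F(\X)$ generated over $\F$ by all $f(\alpha,\beta)$. Two roots $\alpha$, $\beta$ are \emph{linked} if $f(\alpha,\beta)\ne0$ in $K$.

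\begin{lemma}\label{lem:basic}
We have $\dim\X=\dim\Aut(L)+\trdeg_\F K$. Furthermore, for $\alpha\in\Phi$ and $e\in\X$ there is $q_\alpha(e)\in T$ such that $\ad_{e_\alpha}^2=q_\alpha(e)^e$.
\end{lemma}

\begin{proof}
The group $\Aut(L)$ acts freely on frames, and its identity component preserves $\X$. Two frames have the same table exactly when they lie in the same orbit. So every nonempty fibre of $f$ on $\X$ has dimension $\dim\Aut(L)$, which proves the first statement.

Let $e\in\X$ be such that $[e_\beta,e_\gamma]\ne0$ for all linked $\beta$, $\gamma$. If $e_\beta\mapsto\lambda_\beta e_\beta$ is a derivation, then $\lambda_\beta+\lambda_\gamma=\lambda_{\beta+\gamma}$ for all linked pairs. These include all pairs with $[e^0_\beta,e^0_\gamma]\ne0$, so $e^0_\beta\mapsto\lambda_\beta e^0_\beta$ belongs to $T$. Thus
\begin{equation}\label{eq:diag}
\text{every derivation that is diagonal in $e$ equals $t^e$ for some $t\in T$.}
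\end{equation}
This proves the second statement on a dense subset of $\X$. It is a closed condition, so it holds on all of $\X$.
\end{proof}

We can now define $a(\alpha,\gamma)=\gamma(q_\alpha)\in K$ for all $\gamma\in\Gamma$. This expression is additive in $\gamma$. Put
\[
N_\alpha=\{\gamma\in\Gamma\mid a(\alpha,\gamma)=0\},\qquad D_\alpha=N_\alpha^\perp,\qquad\Gamma_0=\bigcap_{\alpha\in\Phi}N_\alpha.
\]
Note that $\alpha\in N_\alpha$. Let $W$ be the subgroup of $\GL(\Gamma)$ generated by the maps
\[
w_{\alpha,\tau}\colon\gamma\mapsto\gamma+\gamma(\tau)\alpha\qquad(\alpha\in\Phi,\ \tau\in D_\alpha).
\]
Each of these maps has square $1$ and fixes $\Gamma_0$ pointwise.

A frame is \emph{general} if it is a smooth point of $\X$, lies on no other component of the variety of frames, and is not a zero of any of the nonzero functions $f(\alpha,\beta)$, $a(\alpha,\gamma)$. General frames form a dense open subset of $\X$. Given a general frame $e$, we identify $g\in\GL(L)$ with the basis $ge$. The tangent space of $\X$ at $e$ then becomes a subspace of $\End(L)$. Let $\Diag(e)$ be the space of all linear maps that are diagonal in $e$.

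\begin{proposition}\label{prop:switch}
The following hold.
\begin{enumerate}[\rm(i)]
\item The tangent space of $\X$ at a general frame $e$ contains $\Diag(e)\oplus\ad_L$. In particular, $\dim\X\ge2n$.
\item The group $W$ preserves $\Phi$, and $N_{w\beta}=wN_\beta$ for $w\in W$ and $\beta\in\Phi$.
\item Let $\alpha$, $\beta$ be linked and let $\gamma\in N_\beta$. If $\alpha\in N_\beta$ or $\gamma\in N_\alpha$, then $\gamma\in N_{\alpha+\beta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a general frame $e$ and a root $\alpha$. Write $E=\ad_{e_\alpha}$ and $q=q_\alpha(e)$. Let $C$ be the identity component of the additive algebraic group
\[
\{(s,c)\in\F\times T\mid c^2+c=s^2q\}.
\]
The projection $s\colon C\to\F$ is a surjective \'etale homomorphism. Its kernel is $\{0\}\times D$ for a subgroup $D$ of $T_0$. Since $\alpha(q)=0$ and $C$ is connected, $\alpha(c)=0$ on $C$.

We claim that $D_\alpha\subseteq D$. Suppose that $\gamma\in\Gamma$ vanishes on $D$. Then the function $\gamma(c)$ on $C$ descends to a polynomial $\varphi(s)$ with $\varphi^2+\varphi=s^2\gamma(q)$. Comparing degrees gives $\deg\varphi\le1$, and comparing linear terms shows that $\varphi$ is constant. So $\gamma(q)=0$, that is, $\gamma\in N_\alpha$. This proves the claim.

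For $(s,c)\in C$ and $t\in T$, consider the derivation
\[
\iota(t)=t^e+\alpha(t)(sE+c^e).
\]
From $[t^e,E]=\alpha(t)E$, $[c^e,E]=0$ and $E^2=q^e$ we see that the $\iota(t)$ with $t\in T_0$ are commuting idempotents. Their common eigenspaces $L_\gamma(s,c)$, for $\gamma\in\Gamma$, form a grading of $L$. The ranks of the projections onto these spaces are lower semicontinuous on $C$ and add up to $n$, so they are constant. Hence $L_\gamma(s,c)$ is a line for $\gamma\in\Phi$ and zero otherwise. Choosing a nonzero vector in each line gives a frame. The frames obtained in this way form an irreducible family containing $e$, so they all lie in $\X$.

Take $(s,c)=(0,\tau)$ with $\tau\in D_\alpha$, and put $w=w_{\alpha,\tau}$. Then $L_\beta(0,\tau)=\F e_{w\beta}$. So $w\Phi=\Phi$, and the frame $e^w=(e_{w\beta})_{\beta\in\Phi}$ lies in $\X$. As $e$ was any general frame, $e\mapsto e^w$ is an automorphism of $\X$. It pulls $a(\beta,\gamma)$ back to $a(w\beta,w\gamma)$. This proves (ii).

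Near $(0,0)$, the function $s$ is a local parameter on $C$, and $c=s^2q+O(s^4)$. Put
\[
e'_\beta=e_\beta+\xi_\beta Ee_\beta,\qquad\xi_\beta=\frac{s}{1+\beta(c)}=s+O(s^3).
\]
Using $\beta(c)(1+\beta(c))=s^2\beta(q)$, we find $\iota(t)e'_\beta=\beta(t)e'_\beta$. Thus $e'$ describes a curve in $\X$ through $e$ with tangent vector $E$. Rescaling the vectors of $e$ gives the tangent vectors in $\Diag(e)$. As the elements of $\ad_L$ have zero diagonal, (i) follows.

Finally, let $\beta$ be linked to $\alpha$ and put $q'=q_\beta(e')$. Then $\ad_{e'_\beta}^2=\iota(q')$. We compare the diagonal parts of both sides with respect to $e$. With $f$, $a$, $q_\beta$ and $q_{\alpha+\beta}$ evaluated at $e$, this gives
\[
q_\beta+\xi_\beta^2f(\alpha,\beta)^2q_{\alpha+\beta}=q'+\alpha(q')c.
\]
Apply $\gamma\in N_\beta$. Since $e,e'\in\X$, we have $\gamma(q_\beta)=\gamma(q')=0$. The coefficients of $s^2$ now give
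\[
f(\alpha,\beta)^2a(\alpha+\beta,\gamma)=a(\beta,\alpha)\,a(\alpha,\gamma).
\]
This holds at every general frame, hence in $K$, and it implies (iii).
\end{proof}

\section{A dichotomy for the roots}\label{sec:roots}

We use the simplicity of $L$ in the following form. Suppose that $I\subseteq\Phi$ contains $\alpha+\beta$ whenever $\beta\in I$ and $\alpha$ is linked to $\beta$. Then the $e^0_\beta$ with $\beta\in I$ span an ideal, so $I=\emptyset$ or $I=\Phi$.

\begin{lemma}\label{lem:irr}
Every proper $W$-invariant subspace of $\Gamma$ lies in $\Gamma_0$. Each root $\alpha$ satisfies $N_\alpha\ne\Gamma$ and $\alpha\notin\Gamma_0$.
\end{lemma}

\begin{proof}
Let $U$ be a $W$-invariant subspace and put $I=\{\beta\in\Phi\mid U\subseteq N_\beta\}$. Every root $\alpha\notin I$ lies in $U$: there are $\gamma\in U$ and $\tau\in D_\alpha$ with $\gamma(\tau)=1$, and then $\alpha=\gamma+w_{\alpha,\tau}\gamma$. Let $\beta\in I$ and let $\alpha$ be linked to $\beta$. Either $U\subseteq N_\alpha$, or $\alpha\in U\subseteq N_\beta$. In both cases Proposition \ref{prop:switch}(iii) gives $\alpha+\beta\in I$. So either $I=\Phi$ and $U\subseteq\Gamma_0$, or $I=\emptyset$ and $U=\Gamma$.

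Apply this to $U=\Gamma$. If $I=\Phi$, then $\ad_{e_\alpha}^2=0$ for all roots $\alpha$. By Jacobson's theorem on weakly closed sets of nilpotent transformations \cite[Chapter II]{Jac}, $L$ would then be nilpotent. Hence $I=\emptyset$, that is, $N_\alpha\ne\Gamma$ for all $\alpha$.

In particular $\Gamma_0\ne\Gamma$, so $\Phi\setminus\Gamma_0$ is nonempty. Let $\beta\in\Phi\setminus\Gamma_0$, let $\alpha$ be linked to $\beta$, and suppose that the root $\rho=\alpha+\beta$ lies in $\Gamma_0$. Then $\alpha\in N_\beta$, so Proposition \ref{prop:switch}(iii) with $\gamma=\beta$ gives $\beta\in N_\rho$. But $W$ fixes $\rho$, so $N_\rho$ is a proper $W$-invariant subspace and lies in $\Gamma_0$. This contradiction shows that $\alpha+\beta\in\Phi\setminus\Gamma_0$. Therefore $\Phi\setminus\Gamma_0=\Phi$.
\end{proof}

\begin{lemma}\label{lem:link}
The spaces $D_\alpha$ all have the same dimension $d\ge1$, and the following hold.
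\begin{enumerate}[\rm(i)]
\item Roots $\alpha$, $\beta$ are linked if and only if $\beta\notin N_\alpha$. In that case $D_\alpha\cap\beta^\perp=D_\beta\cap\alpha^\perp$.
\item The graph on $\Phi$ whose edges are the linked pairs is connected.
\item If $\rho\in\Gamma_0$ is a sum of two roots, then $\Phi+\rho=\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha\to\beta$ if $\beta\notin N_\alpha$. Fix a root $\alpha$. Let $\Psi$ be the set of roots from which there is a directed path to $\alpha$, including $\alpha$ itself. A root $\beta\notin\Psi$ satisfies $\Psi\subseteq N_\beta$. It follows that the span of $\Psi$ is $W$-invariant. By Lemma \ref{lem:irr} this span is $\Gamma$, and no root lies outside $\Psi$. So there is a directed path from any root to any other.

Suppose that $\alpha\to\beta$ and let $\tau\in D_\beta\cap\alpha^\perp$. Then $w_{\beta,\tau}$ fixes $\alpha$, so it preserves $N_\alpha$. As $\beta\notin N_\alpha$, this forces $\gamma(\tau)=0$ for all $\gamma\in N_\alpha$. Hence
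\[
D_\beta\cap\alpha^\perp\subseteq D_\alpha\cap\beta^\perp.
\]
The right hand side has dimension $\dim D_\alpha-1$. So $\dim D_\beta\le\dim D_\alpha$. If equality holds, then $\beta\to\alpha$ and the displayed inclusion is an equality. By the first paragraph, equality always holds.

Clearly $\alpha\to\beta$ implies that $\alpha$ and $\beta$ are linked. Conversely, suppose that they are linked but $\beta\in N_\alpha$, and hence $\alpha\in N_\beta$. By Proposition \ref{prop:switch}(iii), both $N_\alpha$ and $N_\beta$ lie in $N_{\alpha+\beta}$. So $D_\alpha=D_\beta=D_{\alpha+\beta}$. Choose a root $\gamma$ with $\alpha\to\gamma$. Then also $\beta\to\gamma$ and $\alpha+\beta\to\gamma$, and
\[
D_\gamma\cap\alpha^\perp=D_\alpha\cap\gamma^\perp=D_\gamma\cap\beta^\perp.
\]
Thus $\alpha$ and $\beta$ agree on the $\F_2$-space $D_\gamma$, which contradicts $\gamma\to\alpha+\beta$. This proves (i) and (ii).

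For (iii), let $\beta$ and $\beta+\rho$ be roots, and let $\gamma$ be linked to $\beta$. By (i), the root $\gamma+\beta$ is linked to $\beta$, and hence to $\beta+\rho$. So $\gamma+\rho$ is a root. Now use (ii).
\end{proof}

\begin{proposition}\label{prop:dich}
One of the following holds.
\begin{enumerate}[\rm(A)]
\item There are an alternating bilinear form $b$ on $\Gamma$ and a frame $e$ such that $[e_\alpha,e_\beta]=b(\alpha,\beta)e_{\alpha+\beta}$ for all roots $\alpha$, $\beta$. Two roots are linked exactly when $b(\alpha,\beta)=1$, and $\trdeg_\F K\le n$.
\item We have $\dim\Gamma/\Gamma_0\ge3$ and $\Phi=\Gamma\setminus\Gamma_0$. Two roots are linked exactly when they are distinct modulo $\Gamma_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $d=1$, say $D_\alpha=\{0,\tau_\alpha\}$. By Lemma \ref{lem:link}(i), $\beta(\tau_\alpha)=\alpha(\tau_\beta)$ for all roots $\alpha$, $\beta$, and this value is $1$ exactly for linked pairs. Since $\Phi$ spans $\Gamma$, there is an alternating bilinear form $b$ with $b(\alpha,\beta)=\beta(\tau_\alpha)$. We have $a(\alpha,\beta)=c_\alpha b(\alpha,\beta)$ for some nonzero $c_\alpha\in K$. By \eqref{eq:tri},
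\[
f(\alpha,\beta)^2=c_\alpha c_\beta/c_{\alpha+\beta}
\]
for linked $\alpha$, $\beta$, so $\trdeg_\F K\le n$. Multiplying $e_\alpha$ by $\lambda$ multiplies $c_\alpha$ by $\lambda^2$ and does not change the other $c_\beta$. So a general frame can be rescaled to make all $c_\alpha$ equal to $1$, and (A) holds.

Suppose that $d\ge2$. Let $\alpha$, $\gamma$ be unlinked roots with a common neighbour $\beta$. Then $D_\beta\cap\alpha^\perp\subseteq D_\alpha\subseteq\gamma^\perp$, so the hyperplanes $D_\beta\cap\alpha^\perp$ and $D_\beta\cap\gamma^\perp$ of $D_\beta$ coincide. Therefore
\[
\alpha+\gamma\in N_\beta\qquad\text{and}\qquad D_\alpha\cap\beta^\perp=D_\gamma\cap\beta^\perp.
\]
The last space has dimension $d-1\ge1$, so some root $\beta'$ does not vanish on it. Then $\beta'$ is another common neighbour, and $D_\alpha\cap\beta'^\perp$ is a second hyperplane of $D_\alpha$ contained in $D_\gamma$. Hence $D_\alpha=D_\gamma$, and $\alpha$ and $\gamma$ have the same neighbours. It follows that $\alpha+\gamma\in N_\beta$ for every root $\beta$, that is, $\alpha+\gamma\in\Gamma_0$.

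It also follows that no two roots are at distance $3$. By Lemma \ref{lem:link}(ii), any two unlinked roots therefore have a common neighbour, and so are congruent modulo $\Gamma_0$. Congruent roots are unlinked by Lemma \ref{lem:link}(i).

Put $\Gamma_1=\{\rho\in\Gamma_0\mid\Phi+\rho=\Phi\}$. By Lemma \ref{lem:link}(iii), the sum of two roots is a root or lies in $\Gamma_1$. So $\Phi\cup\Gamma_1$ is a subgroup, and hence equals $\Gamma$. Thus $\Phi=\Gamma\setminus\Gamma_0$. Finally $N_\alpha=\la\alpha\ra+\Gamma_0$, so $\dim\Gamma/\Gamma_0=d+1\ge3$.
\end{proof}

\section{Counting structure constants}\label{sec:count}

The algebras of case (A) are Kaplansky's. In case (B) the tables do have continuous parameters.

\begin{example}
Let $V$ be a finite-dimensional $\F_2$-space and let $f\colon V\times V\to\F$ be symmetric and biadditive. Then \eqref{eq:jac} holds. So the rule $[e_\alpha,e_\beta]=f(\alpha,\beta)e_{\alpha+\beta}$, with $e_0=0$, defines a Lie algebra of dimension $|V|-1$. For alternating $f$ these are among the algebras of Block \cite{Blo}. If there is $\rho\ne0$ with $f(\alpha,\alpha)=f(\alpha,\rho)$ for all $\alpha$, then the $e_\alpha$ with $\alpha\notin\{0,\rho\}$ span an ideal. This illustrates the role of $\Gamma_0$.
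\end{example}

The maps $f$ of the example depend on $\frac12r(r+1)$ parameters when $\dim V=r$. We will prove a bound of the same order for all tables in case (B), up to rescaling.

The argument is purely algebraic. Let $\Phi=\Gamma\setminus\Gamma_0$ and $l=\dim\Gamma_0\le r-3$, so that $n=2^r-2^l$. Call a symmetric function $f$ on $\Gamma\times\Gamma$, with values in a field of characteristic $2$, a \emph{full table} if
\begin{itemize}
\item it satisfies \eqref{eq:jac};
\item $f(\alpha,\beta)\ne0$ exactly when $\alpha$, $\beta$ are linearly independent modulo $\Gamma_0$;
\item $a(\alpha,\beta)=f(\alpha,\beta)f(\alpha,\alpha+\beta)$ is additive in $\beta$.
\end{itemize}
In case (B), the $K$-valued table is full, and so is the table of a general frame.

\begin{lemma}\label{lem:square}
Let $f$ be a full table and let $\alpha$, $\beta$, $\omega$ be linearly independent modulo $\Gamma_0$. Put
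\begin{gather*}
h=\frac{f(\alpha,\omega)f(\beta,\omega+\alpha)}{f(\beta,\omega)f(\alpha,\omega+\beta)},\\
A(\omega)=a(\alpha,\omega)a(\beta,\omega+\alpha),\qquad B(\omega)=a(\beta,\omega)a(\alpha,\omega+\beta).
\end{gather*}
Then $A(\omega)$ and $B(\omega)$ are nonzero, and
\begin{equation}\label{eq:square}
B(\omega)h+A(\omega)h^{-1}=A(\omega)+B(\omega)+f(\alpha,\beta)^2a(\alpha+\beta,\omega).
\end{equation}
If $\Pi$ is a $2$-dimensional subspace of $\Gamma$ meeting $\la\alpha,\beta\ra+\Gamma_0$ trivially, then the product $AB$ is not constant on $\omega+\Pi$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the numerator and the denominator of $h$. Put $\omega'=\omega+\alpha+\beta$ and
\[
P'=f(\beta,\omega')f(\alpha,\omega+\alpha),\qquad Q'=f(\alpha,\omega')f(\beta,\omega+\beta).
\]
These four elements are nonzero, with $PP'=A(\omega)$ and $QQ'=B(\omega)$. By \eqref{eq:jac},
\[
P+Q=f(\alpha,\beta)f(\alpha+\beta,\omega),\qquad P'+Q'=f(\alpha,\beta)f(\alpha+\beta,\omega').
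\]
The product of these two equations is \eqref{eq:square}.

Write $AB=uv$, where
\[
u(\gamma)=a(\alpha,\gamma)a(\alpha,\gamma+\beta),\qquad v(\gamma)=a(\beta,\gamma)a(\beta,\gamma+\alpha).
\]
Since $u(\gamma)=a(\alpha,\gamma)^2+a(\alpha,\beta)a(\alpha,\gamma)$, the function $u$ is additive. Its kernel is $\la\alpha,\beta\ra+\Gamma_0$. The same holds for $v$. If $uv$ is constant on $\omega+\Pi$, then
\[
u(\omega)v(\varepsilon)+u(\varepsilon)v(\omega)=u(\varepsilon)v(\varepsilon)\qquad(\varepsilon\in\Pi).
\]
Let $\varepsilon_1$, $\varepsilon_2$ be a basis of $\Pi$. Summing over $\Pi$ gives $u(\varepsilon_1)v(\varepsilon_2)=u(\varepsilon_2)v(\varepsilon_1)$. So $v=\lambda u$ on $\Pi$, with $\lambda\ne0$. Dividing the displayed equation by $u(\varepsilon)$, we get $\lambda u(\omega)+v(\omega)=\lambda u(\varepsilon)$ for all nonzero $\varepsilon\in\Pi$. This is impossible, as $u$ is injective on $\Pi$.
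\end{proof}

\begin{proposition}\label{prop:count}
Let $R$ be a field generated over a subfield $R_0$ by the values of a full table $f$. Then
\[
\trdeg_{R_0}R\le n+\sum_{j=l+2}^{r-1}4(j-1).
\]
\end{proposition}

\begin{proof}
Choose a basis $\alpha_1,\dots,\alpha_r$ of $\Gamma$, consisting of roots, such that $\alpha_1,\dots,\alpha_{l+1}$ are congruent modulo $\Gamma_0$. Then $\alpha_{l+1},\dots,\alpha_r$ are linearly independent modulo $\Gamma_0$. Put $\Delta_j=\la\alpha_1,\dots,\alpha_j\ra$ and $\Phi_j=\Phi\cap\Delta_j$. For $j\ge l+2$, let $R_j$ be the field generated over $R_0$ by the values of $f$ on $\Delta_j\times\Delta_j$. Since $|\Phi_j|=2^j-2^l$, it suffices to show that
\begin{equation}\label{eq:goal}
\trdeg_{R_0}R_{l+2}\le|\Phi_{l+2}|,\qquad\trdeg_{R_j}R_{j+1}\le2^j+4(j-1)
\end{equation}
for $l+2\le j<r$.

For $\alpha\in\Phi_{l+2}$, the additive function $a(\alpha,\cdot)$ takes just one nonzero value on $\Delta_{l+2}$. By \eqref{eq:tri}, $R_{l+2}$ is algebraic over the field generated over $R_0$ by these values. This gives the first inequality.

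For the second, put $\gamma=\alpha_{j+1}$ and $\Omega=\gamma+\Delta_j$. We view $\Omega$ as the vertex set of a $j$-dimensional cube, with edges from $\omega$ to $\omega+\alpha_i$ for $i\le j$. Choose a spanning tree of this graph and orient its edges. Call the indices $l+2$ and $l+3$ \emph{special}. Let $M$ be the algebraic closure in $R$ of the field generated over $R_j$ by
\begin{itemize}
\item $f(\alpha_i,\omega)$, for each edge of the tree from $\omega$ to $\omega+\alpha_i$;
\item $a(\alpha_i,\gamma)$ and $a(\gamma,\alpha_i)$, for $i\le j$;
\item $a(\alpha_i+\alpha_m,\gamma)$, for $i<m\le j$ with $i$ or $m$ special.
\end{itemize}
The number of these generators is at most
\[
(2^j-1)+2j+(2j-3)=2^j+4(j-1).
\]
So it remains to prove that $R_{j+1}\subseteq M$.

By additivity, $a(\alpha_i,\omega)\in M$ for all $\omega\in\Omega$ and $i\le j$. Label the edge from $\omega$ to $\omega+\alpha_i$ by the class of $f(\alpha_i,\omega)$ in $R^\times/M^\times$. The reverse edge has the inverse label, because $f(\alpha_i,\omega)f(\alpha_i,\omega+\alpha_i)=a(\alpha_i,\omega)$. For distinct $i,m\le j$, the product of the labels around the square at $\omega$ with directions $\alpha_i$, $\alpha_m$ is the class of
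\[
h_{im}(\omega)=\frac{f(\alpha_i,\omega)f(\alpha_m,\omega+\alpha_i)}{f(\alpha_m,\omega)f(\alpha_i,\omega+\alpha_m)}.
\]

We claim that $h_{im}(\omega)\in M$. If $i,m\le l+1$, then $f(\alpha_i,\alpha_m)=0$, and \eqref{eq:jac} gives $h_{im}(\omega)=1$. In all other cases Lemma \ref{lem:square} applies with $\alpha=\alpha_i$ and $\beta=\alpha_m$, and the values of $A$ and $B$ on $\Omega$ lie in $M^\times$. If $i$ or $m$ is special, the right hand side of \eqref{eq:square} lies in $M$. Then $h_{im}(\omega)$ is algebraic over $M$, so it lies in $M$.

In the remaining case neither index is special and one of them is at least $l+4$. Then $\Pi=\la\alpha_{l+2},\alpha_{l+3}\ra$ lies in $\Delta_j$ and meets $\la\alpha,\beta\ra+\Gamma_0$ trivially. A square with directions $\alpha$, $\beta$ and its translate by $\alpha_{l+2}$ or $\alpha_{l+3}$ are opposite faces of a $3$-dimensional cube. The other four faces involve a special index, so their label products are trivial. Writing $h=h_{im}(\omega)$, we thus have
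\[
h_{im}(\omega+\varepsilon)=\kappa_\varepsilon h,\qquad\kappa_\varepsilon\in M^\times\qquad(\varepsilon\in\Pi).
\]
Add the equations \eqref{eq:square} for $\omega$ and for $\omega+\varepsilon$. As $a(\alpha+\beta,\varepsilon)\in R_j$, we obtain
\[
\bigl(B(\omega)+\kappa_\varepsilon B(\omega+\varepsilon)\bigr)h+\bigl(A(\omega)+\kappa_\varepsilon^{-1}A(\omega+\varepsilon)\bigr)h^{-1}\in M.
\]
If $h\notin M$, then $h$ is transcendental over $M$, so both coefficients vanish. Then $AB$ is constant on $\omega+\Pi$, contrary to Lemma \ref{lem:square}. This proves the claim.

The squares generate the cycles of the cube, and the edges of the tree have trivial labels. So all labels are trivial, that is, $f(\alpha_i,\omega)\in M$ for $i\le j$ and $\omega\in\Omega$.

Let $\Psi$ be the set of $\alpha\in\Phi_j$ with $f(\alpha,\Omega)\subseteq M$. By \eqref{eq:jac}, if $\alpha,\beta\in\Psi$ and $f(\alpha,\beta)\ne0$, then $\alpha+\beta\in\Psi$. Adding the $\alpha_i$ with $i<j$ one at a time to $\alpha_j$, we find $\alpha_j+\Delta_{j-1}\subseteq\Psi$. Each $\alpha\in\Phi_{j-1}$ is the sum of $\alpha_j$ and $\alpha_j+\alpha$, so it lies in $\Psi$ too. Hence $\Psi=\Phi_j$.

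It remains to treat $f$ on $\Omega\times\Omega$. For $\alpha\in\Phi_j$ we have
\[
f(\gamma,\gamma+\alpha)=a(\gamma,\alpha)/f(\alpha,\gamma)\in M,
\]
while $f(\gamma,\gamma+\rho)=0$ for $\rho\in\Gamma_0$. So $f(\gamma,\Omega)\subseteq M$. For $\omega,\omega'\in\Omega$ and $i\le j$, equation \eqref{eq:jac} gives
\[
f(\alpha_i,\omega)f(\omega+\alpha_i,\omega')=f(\alpha_i,\omega')f(\omega,\omega'+\alpha_i)+f(\omega,\omega')f(\alpha_i,\omega+\omega').
\]
Thus $f(\omega,\Omega)\subseteq M$ implies $f(\omega+\alpha_i,\Omega)\subseteq M$. It follows that $f(\Omega,\Omega)\subseteq M$, and \eqref{eq:goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:basic} and Proposition \ref{prop:switch}(i),
\[
\dim\Aut(L)\ge2n-\trdeg_\F K.
\]
In case (A) of Proposition \ref{prop:dich}, this gives $\dim\Aut(L)\ge n\ge3$, and $L$ has a frame with structure constants in $\F_2$.

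In case (B) we have $n=2^r-2^l$ with $l\le r-3$, so $k=r$. The sum in Proposition \ref{prop:count} is at most $\sum_{j=2}^{r-1}4(j-1)=\delta$. Since $4(j-1)\le2^j$, it is also at most $2^r-2^{l+2}\le n-3$. The bound on $\dim\Aut(L)$ follows.

For the last statement in case (B), choose for each root $\alpha$ a root $\beta_\alpha$ linked to it. Rescale a general frame so that $a(\alpha,\beta_\alpha)=1$ for all $\alpha$, and let $S$ be the subfield of $\F$ generated by its table. Now rescale by $n$ independent indeterminates $\lambda_\alpha$. The result is a full table, and the field $R$ that it generates over $\F_2$ contains all $\lambda_\alpha^2$. So $S(\lambda_\alpha\mid\alpha\in\Phi)$ is algebraic over $R$. Proposition \ref{prop:count} gives $\trdeg_{\F_2}S+n\le n+\delta$.
\end{proof}

\section{Sandwiches}\label{sec:sand}

We first turn the large automorphism group into a large subalgebra.

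\begin{proposition}\label{prop:sub}
In case {\rm(B)}, $L$ has a proper subalgebra of codimension at most $2r^2$.
\end{proposition}

\begin{proof}
Let $\aut\subseteq\End(L)$ be the Lie algebra of $\Aut(L)$, and put $M=\{x\in L\mid\ad_x\in\aut\}$. This is a subalgebra. Let $e$ be a general frame. The tangent space of $\X$ at $e$ contains $\aut$. By Lemma \ref{lem:basic} and Proposition \ref{prop:count}, $\aut$ has codimension at most $n+\delta$ in it. So, by Proposition \ref{prop:switch}(i), $\aut$ meets $\Diag(e)\oplus\ad_L$ in a space of dimension at least $n-\delta$. This space consists of derivations, so by \eqref{eq:diag} it lies in $T^e\oplus\ad_L$. Hence $M$ has codimension at most $\delta+r\le2r^2$.

Suppose that $M=L$. As $\aut$ is closed under squaring, it contains $q_\beta(e)^e$ for each root $\beta$. A suitable linear combination $t$ of the $q_\beta(e)$ satisfies $\gamma(t)=0$ only for $\gamma\in\Gamma_0$. The element $t^e\in\aut$ is semisimple, so it is tangent to a torus $S$ of $\Aut(L)$; see \cite[11.8]{Bor}.

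Let $\alpha$ be a root and let $V$ be the eigenspace of $t^e$ containing $e_\alpha$. It is spanned by the $e_\beta$ with $\beta\in\alpha+\Gamma_0$, so it is an abelian subalgebra. It is $S$-invariant, and the weights of $S$ on it are nontrivial because $\alpha(t)\ne0$. A weight vector of nontrivial weight is ad-nilpotent, since the character group of $S$ is torsion-free. So $V$ is spanned by commuting ad-nilpotent elements, and $e_\alpha$ is ad-nilpotent. This contradicts $q_\alpha(e)\ne0$.
\end{proof}

The next lemma is the standard way of obtaining sandwiches from a long filtration.

\begin{lemma}\label{lem:filt}
If $L$ has a proper subalgebra $M$ of codimension $c$ and $n>c+c^2+c^3+c^4$, then $L$ has a nonzero sandwich.
\end{lemma}

\begin{proof}
Put $M_i=L$ for $i<0$, $M_0=M$, and $M_{i+1}=\{x\in M_i\mid[x,L]\subseteq M_i\}$ for $i\ge0$. The Jacobi identity gives $[M_i,M_j]\subseteq M_{i+j}$. The intersection of the $M_i$ is a proper ideal, hence zero. For $i\ge0$, the bracket embeds $M_i/M_{i+1}$ in $\operatorname{Hom}(L/M,M_{i-1}/M_i)$. So $M_3$ has codimension at most $c+c^2+c^3+c^4$, and the last nonzero term $M_h$ has $h\ge3$. For $x\in M_h$ we get $[x,[x,L]]\subseteq M_{2h-1}=0$ and $[[x,L],[x,L]]\subseteq M_{2h-2}=0$.
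\end{proof}

For case (A) we use a theorem of Shult \cite{Shu} and Hall \cite{Hal}; see also \cite{Cuy}. A \emph{cotriangular space} is a partial linear space with three points on each line, in which a point off a line is collinear with none or two of its points. Suppose that such a space is finite and connected, and that distinct points have distinct sets of neighbours. Then it is one of the following.
\begin{itemize}
\item The points are the $2$-subsets of a set, and a line consists of the $2$-subsets of a $3$-subset.
\item The points are the nonzero vectors of a nondegenerate symplectic $\F_2$-space $(V,b)$.
\item The points are the vectors $v$ outside the radical of $b$ with $Q(v)=1$. Here $Q$ is a quadratic form on an $\F_2$-space $V$, with polar form $b$, such that $Q$ has no nontrivial zero on the radical of $b$.
\end{itemize}
In the last two cases the lines are the sets $\{u,v,u+v\}$ of points with $b(u,v)=1$.

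\begin{proof}[Proof of Theorem \ref{th:sand}]
In case (B) we have $r>50$. For $c\le2r^2$,
\[
c+c^2+c^3+c^4\le20r^8<7\cdot2^{r-3}\le n.
\]
So Proposition \ref{prop:sub} and Lemma \ref{lem:filt} give a nonzero sandwich.

In case (A), take the frame $e$ of Proposition \ref{prop:dich}. The triples $\{\alpha,\beta,\alpha+\beta\}$ with $\alpha$, $\beta$ linked make $\Phi$ a connected cotriangular space, and this space determines the table. If two distinct roots had the same neighbours, their sum $\rho$ would lie in $\Gamma_0$, the radical of $b$. By Lemma \ref{lem:link}(iii), the elements $e_\beta+e_{\beta+\rho}$ would then span a proper nonzero ideal. So the theorem of Shult and Hall applies.

In its last two cases we may identify $\Phi$ with a subset of $V$, where $\dim V\ge50$. Then $V$ contains five mutually orthogonal hyperbolic planes. Choose $v\in\Phi$ in the first plane. In the sum of the other four, choose a $4$-dimensional subspace $U$ on which $b$ vanishes, and also $Q$ if present. Then $v+U\subseteq\Phi$. Put $x=\sum_{u\in U}e_{v+u}$. For roots $\beta$, $\gamma$ we have
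\begin{align*}
[x,[x,e_\beta]]&=\sum_{u,u'\in U}b(v+u,\beta)\,b(v+u',\beta)\,e_{u+u'+\beta},\\
[[x,e_\beta],[x,e_\gamma]]&=\sum_{u,u'\in U}b(v+u,\beta)\,b(v+u',\gamma)\,\theta(u,u')\,e_{u+u'+\beta+\gamma},
\end{align*}
where $\theta(u,u')=b(v+u,\gamma)+b(v+u',\beta)+b(\beta,\gamma)$. For fixed $u+u'$, the coefficient in either sum is a polynomial of degree at most $3$ in $u\in U\cong\F_2^4$. Such a polynomial sums to zero over $U$. Hence $x$ is a sandwich.

In the first case, sending $e_{\{i,j\}}$ to the sum $E_{ij}+E_{ji}$ of matrix units identifies $L$ with the Lie algebra of alternating matrices. Take the column vectors $u=(1,1,0,0,0,\dots)^\top$ and $v=(0,0,1,1,0,\dots)^\top$, and put $x=uv^\top+vu^\top$. Then $x^2=0$, so $\ad_x^2=0$. Also $xyx=g(y)x$ for $y\in L$, where $g(y)=u^\top yv$. Conjugation by $1+sx$ is therefore the automorphism
\[
y\mapsto y+s[x,y]+s^2g(y)x
\]
of $L$. It preserves the bracket for every $s\in\F$, and comparing the coefficients of $s^2$ gives \eqref{eq:extr}. So $x$ is extremal.
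\end{proof}

\end{document}
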